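# Exact Tidal Forces and a Gravitational Compass for Torsion and Nonmetricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the tidal force law for autoparallel probes in a general metric-affine spacetime, exactly in curvature, torsion, nonmetricity and the velocity of the instrument, and we solve the associated inverse problem. The law contains a tidal tensor and a velocity response. Both depend on torsion and nonmetricity through 36 of their 64 components. Velocity responses measured at one event determine all 36 if and only if no plane in velocity space contains all, or all but one, of the instrument velocities. The minimal number of velocities is therefore five. Tidal tensors determine exactly 129 of the 144 first derivatives of these components, and the minimal number of velocities for this is fifteen. Adding the rate of change of the velocity response fixes the remaining derivatives and the Riemannian curvature. We also obtain explicit, simultaneous bounds on all 36 amplitudes. They require one species of probe and neither a single-field assumption nor assumed scales of variation.

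## I. Introduction

In General Relativity (GR), the metric fixes both the readings of rods and clocks and the parallel transport of vectors. Metric-affine gravity (MAG) separates these roles by admitting an independent connection with torsion and nonmetricity [1]. These two tensors have 64 components at each event. To test such a geometry without committing to field equations, one must know which components an instrument responds to and whether it can tell them apart.

For the curvature of GR, the answer is the gravitational compass, a set of test bodies whose relative accelerations determine the Riemann tensor algebraically [2–4]. If complete tidal tensors are measured at one event, five velocities are necessary and sufficient [5].

Much less is known in MAG. Deviation equations are available [6–9], but their inversion has remained open. Puetzfeld and Obukhov asked which additional assumptions would allow a compass in Riemann–Cartan spacetime. They regarded an algebraic one as excluded, because derivatives of torsion enter at lowest order [6].

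The closest earlier work is that of van de Venn, Netz-Marzola, Vasak and Struckmeier [9]. They derived a general projected deviation equation and extracted from it a tidal law for autoparallels. That law assumes weak fields and slow motion, is linear in torsion and nonmetricity, and requires $Q_{000}=0$. Since the signatures of different irreducible sectors overlap, their bounds retain one sector at a time. The bounds constrain derivatives, and give amplitudes only after scales of variation are assumed.

Here we keep the autoparallel hypothesis of Ref. [9] and remove the other restrictions. The key is the term proportional to the relative velocity of the probes, which the approximation of Ref. [9] discards. This term is exactly linear in torsion and nonmetricity and contains neither derivatives nor curvature. It can be inverted first, after which the remaining problem is also linear.

Section II fixes the conventions. Section III derives the exact deviation equation, and Sect. IV identifies the fields that enter it. Section V contains the reconstruction theorems and the bounds. Section VI compares the results with earlier work and states their limitations.

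## II. Mathematical Framework

We use the conventions of Ref. [9], with signature $(-,+,+,+)$, $c=1$, and the derivative index last on $\Gamma^\lambda{}_{\mu\nu}$. A ring marks Levi-Civita quantities. Torsion and nonmetricity are $S^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{[\mu\nu]}$ and $Q_{\lambda\mu\nu}=\nabla_\lambda g_{\mu\nu}$. Then $\Gamma=\mathring\Gamma+K+L$, where

$$
K_{\lambda\mu\nu}=S_{\mu\nu\lambda}+S_{\nu\mu\lambda}+S_{\lambda\mu\nu},\qquad
L_{\lambda\mu\nu}=\tfrac12\left(Q_{\lambda\mu\nu}-Q_{\mu\nu\lambda}-Q_{\nu\mu\lambda}\right).\tag{1}
$$

Autoparallels involve only the symmetric part

$$
N^\lambda{}_{\mu\nu}:=K^\lambda{}_{(\mu\nu)}+L^\lambda{}_{\mu\nu}.\tag{2}
$$

We write $N(w,w')^\lambda=N^\lambda{}_{\mu\nu}w^\mu w'^\nu$ and denote the metric product by $w\cdot w'$.

Parametrize a timelike autoparallel by proper time $\tau$, which need not be an affine parameter. Let $U$ be its unit tangent, $P$ the projector orthogonal to $U$, and $D=U^\mu\mathring\nabla_\mu$. The autoparallel condition says that $DU+N(U,U)$ is parallel to $U$. Since $U\cdot DU=0$,

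$$
DU=F:=-N(U,U)-\sigma U,\qquad \sigma:=U\cdot N(U,U)=-\tfrac12Q_{\lambda\mu\nu}U^\lambda U^\mu U^\nu .\tag{3}
$$

We do not require $\sigma=0$. The projective transformation [10]

$$
N(w,w')\to N(w,w')+\psi(w)\,w'+\psi(w')\,w,\tag{4}
$$

with $\psi$ any one-form, sends $\sigma$ to $\sigma-2\psi(U)$ and leaves $F$ unchanged. The equivalence class $[N]$ has $40-4=36$ components.

Our instrument consists of probes obeying Eq. (3), together with rods, clocks and gyroscopes that respond to the metric. Its frame is $e_0=U$ and an orthonormal Fermi–Walker triad, for which $De_i=(F\cdot e_i)U$. Indices $0,i,j$ refer to this frame unless stated otherwise. For $w\perp U$, the vector $\dot w:=PDw$ has components $dw^i/d\tau$.

## III. Projected Deviation Equation

We linearize Eq. (3) in the usual way for a velocity-dependent force [11,12], and project as in Refs. [9,13]. Let $x(\tau,s)$ be a family of solutions, and set

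$$
J=\partial_sx=V+\kappa U,\qquad V\perp U .
$$

The vector $w:=DJ=\mathring\nabla_JU$ is orthogonal to $U$, because $U$ is normalized throughout the family. Splitting $DJ$ into its parts orthogonal and parallel to $U$, and using $U\cdot DV=-F\cdot V$, gives

$$
w=\dot V+\kappa F,\qquad \dot\kappa=-F\cdot V.\tag{5}
$$

Define the linear maps

$$
\mathcal H\xi:=-P(\mathring\nabla_\xi N)(U,U),\qquad \mathcal Cw:=-2PN(U,w)-\sigma w .\tag{6}
$$

Differentiating $F$ along $J$ and along $U$ yields

$$
P\mathring\nabla_JF=\mathcal HJ+\mathcal Cw,\qquad \dot F=\mathcal HU+\mathcal CF.\tag{7}
$$

The Ricci identity reads $Dw=\mathring\nabla_JF-\mathring R(V,U)U$. We project it and insert Eq. (5) and the first of Eqs. (7):

$$
\ddot V-(F\cdot V)F+\kappa\dot F=-\mathring R(V,U)U+\mathcal HV+\mathcal C\dot V+\kappa(\mathcal HU+\mathcal CF).
$$

The terms containing $\kappa$ cancel by the second of Eqs. (7). This establishes the following law.

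**Theorem 1.** *In any metric-affine spacetime, the orthogonal separation of infinitesimally close timelike autoparallels obeys*

$$
\ddot V_i=\mathcal T_{ij}V^j+\mathcal C_{ij}\dot V^j,\tag{8}
$$

*where the tidal tensor and the velocity response are*

$$
\mathcal T_{ij}=-\mathring R_{i0j0}-\mathring\nabla_jN_{i00}+N_{i00}N_{j00},\qquad
\mathcal C_{ij}=-2N_{i0j}-\delta_{ij}N_{000}.\tag{9}
$$

Both matrices are invariant under Eq. (4). The initial values of $V$ and $\dot V$ can be chosen independently, so a reference probe and six neighbors measure $\mathcal T$ and $\mathcal C$ separately.

As a check, take $g=-dt^2+\ell(t)^2d\vec x^{\,2}$ and $\Gamma=0$ in these coordinates, so that $N=-\mathring\Gamma$. For a comoving probe, Eq. (9) gives $\mathcal C_{ij}=2H\delta_{ij}$ and $\mathcal T_{ij}=(\ddot\ell/\ell-2H^2)\delta_{ij}$, with $H=\dot\ell/\ell$. The general solution of Eq. (8) is $\vec V=\ell\,(\vec x_0+\vec v\,t)$, as it must be for autoparallels that are straight coordinate lines.

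## IV. Tidal Forces

We first relate Eq. (8) to the acceleration $a=P\nabla_U(P\nabla_UV)$ studied in Ref. [9]. For $w\perp U$,

$$
P\nabla_Uw=\dot w+\Theta w,\qquad \Theta_{ij}:=(K+L)_{ij0}.
$$

Applying this twice gives the exact relation

$$
a=(\mathcal T+\dot\Theta+\Theta^2)V+(\mathcal C+2\Theta)\dot V.\tag{10}
$$

In the linearized weak-field limit, with the $\dot V$ term dropped, this becomes

$$
a^i=V^j\left[-\partial_i\partial_j\Phi-\partial_jN^i{}_{00}+\partial_0(K+L)^i{}_{j0}\right],\tag{11}
$$

where $\Phi$ is the Newtonian potential. Since $(K+L)^i{}_{j0}=(K+L)^i{}_{0j}+2S^i{}_{j0}$, this is the tidal law of Ref. [9].

All its time-derivative terms come from $\dot\Theta$. They describe how axes transported with the full connection move relative to rigid, nonrotating axes. An instrument registers them only if its axes actually follow that transport.

### A. Torsion

The irreducible decomposition of torsion is

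$$
S_{\lambda\mu\nu}=\epsilon_{\lambda\mu\nu\alpha}s^\alpha-\tfrac23g_{\lambda[\mu}S_{\nu]}+S^{(t)}_{\lambda\mu\nu}.
$$

With $\simeq$ denoting equality up to Eq. (4), substitution into Eq. (1) gives

$$
K_{\lambda(\mu\nu)}\simeq-\tfrac23g_{\mu\nu}S_\lambda+2S^{(t)}_{(\mu\nu)\lambda}.\tag{12}
$$

Axial torsion is absent, in agreement with the familiar fact that it does not affect autoparallels. The term $\vec V\times\partial_0\vec s$ of Ref. [9] belongs entirely to $\dot\Theta$.

### B. Nonmetricity

The corresponding decomposition of nonmetricity is [9,14]

$$
Q_{\lambda\mu\nu}=g_{\mu\nu}W_\lambda+g_{\lambda(\mu}\Lambda_{\nu)}-\tfrac14g_{\mu\nu}\Lambda_\lambda+Q^{(p)}_{\lambda\mu\nu}+Q^{(r)}_{\lambda\mu\nu}.
$$

The last two pieces are traceless. The piece $Q^{(r)}$ is totally symmetric, while $Q^{(p)}_{(\lambda\mu\nu)}=0$. Their contributions to $L$ are therefore $-Q^{(r)}/2$ and $Q^{(p)}$. Adding the vector pieces and Eq. (12), we find

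$$
N_{\lambda\mu\nu}\simeq g_{\mu\nu}Z_\lambda+Y_{\lambda\mu\nu}-\tfrac12Q^{(r)}_{\lambda\mu\nu},\tag{13}
$$

$$
Z_\lambda:=-\tfrac23S_\lambda+\tfrac12W_\lambda-\tfrac58\Lambda_\lambda,\qquad
Y_{\lambda\mu\nu}:=Q^{(p)}_{\lambda\mu\nu}+2S^{(t)}_{(\mu\nu)\lambda}.\tag{14}
$$

Conversely, $[N]$ determines these three fields. One has $Z_\lambda=(5N_{\lambda\mu}{}^\mu-2N^\mu{}_{\mu\lambda})/18$, and total symmetrization splits the traceless part of $N$ into $Y$ and $-Q^{(r)}/2$. Equation (9) becomes

$$
\begin{aligned}
F_i&=Z_i-Y_{i00}+\tfrac12Q^{(r)}_{i00},\\
\mathcal T_{ij}&=-\mathring R_{i0j0}+\mathring\nabla_jZ_i-\mathring\nabla_jY_{i00}+\tfrac12\mathring\nabla_jQ^{(r)}_{i00}+F_iF_j,\\
\mathcal C_{ij}&=\left(Z_0+\tfrac12Q^{(r)}_{000}\right)\delta_{ij}-2Y_{i0j}+Q^{(r)}_{ij0}.
\end{aligned}\tag{15}
$$

The fields $Z$, $Y$ and $Q^{(r)}$ have $4+16+16=36$ components. Changing the other 28 components of torsion and nonmetricity alters no probe trajectory, so our instrument cannot detect them. We now show that this is the only degeneracy.

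## V. Reconstruction and Bounds from Direct Tidal Measurements

Consider instruments that pass through one event with known, distinct velocities. A set of four-velocities lies in a hyperplane of the tangent space exactly when the corresponding three-velocities, in any fixed frame, lie in a plane.

### A. Field Amplitudes

Since $\mathcal C$ is linear in $N$, it suffices to find all $N$ for which $\mathcal C$ vanishes at the chosen velocities.

Suppose first that a nonzero covector $\alpha$ annihilates all the velocities. For any vector $\xi\ne0$, the tensor $N(w,w')=\alpha(w)\alpha(w')\xi$ gives $\mathcal C=0$ and has $[N]\neq0$. Reconstruction then fails.

Otherwise, choose a basis $U_1,\dots,U_4$ among the velocities. Repeated labels $a,b,c$ are not summed unless indicated. The four conditions $\sigma(U_a)=0$ fix the freedom (4) completely. Put

$$
\gamma_{ab}=-U_a\cdot U_b>0,\qquad f_a=N(U_a,U_a).
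$$

The three vectors $U_b-\gamma_{ab}U_a$ with $b\ne a$ span $U_a^\perp$. By Eq. (6), $\mathcal C(U_a)=0$ is thus equivalent to

$$
N(U_a,U_b)-\gamma_{ab}f_a\in\mathbb RU_a\qquad(b\neq a).\tag{16}
$$

Exchanging $a$ and $b$ shows that $f_a-f_b$ lies in the span of $U_a$ and $U_b$. Hence the $U_c$ component of $f_a$ is the same for all $a\neq c$. Let $\phi$ be the vector with these four common components, so that $f_a-\phi\in\mathbb RU_a$. The condition $\sigma(U_a)=0$ then gives

$$
f_a=\phi+\phi_aU_a,\qquad \phi_a:=\phi\cdot U_a .
$$

For $a\ne b$, Eq. (16) places $N(U_a,U_b)-\gamma_{ab}\phi$ in both $\mathbb RU_a$ and $\mathbb RU_b$, so this vector vanishes. In components with respect to the basis,

$$
N(w,w')=-(w\cdot w')\,\phi+\sum_a\phi_a\,w^aw'^a\,U_a.\tag{17}
$$

Every $\phi$ gives a solution. Four independent velocities therefore determine only 32 components, although they supply 36 numbers.

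Now let $U=\sum_au^aU_a$ be a further velocity. It has at least two nonzero components. For $w\perp U$, Eq. (17) gives

$$
2N(U,w)+\sigma w=\sum_ad_aw^aU_a,\qquad d_a:=2\phi_au^a+\sigma,\tag{18}
$$

$$
\sigma=\sum_a\phi_au^a+\sum_a\phi_a(u^a)^2\,U\cdot U_a.\tag{19}
$$

The condition $\mathcal C(U)=0$ requires the vector (18) to be parallel to $U$ for every such $w$. Given $a$, choose $c\ne a$ with $u^c\ne0$, choose $b\notin\{a,c\}$, and take

$$
w=(U\cdot U_b)U_a-(U\cdot U_a)U_b .
$$

The vector (18) has no $U_c$ component, so it must vanish. As $U\cdot U_b\ne0$, we get $d_a=0$.

Thus $\phi_au^a=-\sigma/2$ for all four values of $a$. Equation (19) becomes $\sigma=-2\sigma+\sigma/2$, whence $\sigma=0$ and

$$
\phi_au^a=0,\qquad a=1,\dots,4.\tag{20}
$$

Conversely, Eq. (20) implies $\sigma=d_a=0$, and so $\mathcal C(U)=0$.

A nonzero $\phi$ survives exactly when, for some $a$, every further velocity has $u^a=0$. This says that all velocities except $U_a$ lie in a hyperplane. Any velocity that is exceptional in this sense belongs to every basis drawn from the set, so the choice of basis does not matter. We have proved the following.

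**Theorem 2.** *The velocity responses determine $Z$, $Y$ and $Q^{(r)}$ at the event if and only if no plane in velocity space contains all, or all but one, of the velocities. Five velocities with no four coplanar always suffice, and four never do.*

Measuring $\mathcal T$ as well does not lower this number. If $[N]\ne0$ lies in the kernel above and $\mathring\nabla N=0$ at the event, then $N$ and $-N$ give identical $\mathcal T$ and $\mathcal C$.

The same five velocities give more information if affinely transported axes are also available, so that $\Theta$ is measured. Suppose $\mathcal C$ and $\Theta$ both vanish. Theorem 2 gives $[N]=0$, and hence

$$
(K+L)(w,w')=S'(w,w')+2\psi(w)w'
$$

for some antisymmetric $S'$ and some one-form $\psi$. From $\Theta(U_a)=0$ we obtain $S'(w,U_a)\in\mathbb RU_a$ for all $w$. Then $S'(U_a,U_b)\in\mathbb RU_a\cap\mathbb RU_b$, so $S'=0$. The term containing $\psi$ affects neither matrix. Exactly 60 of the 64 components are therefore determined in this case.

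### B. Field Derivatives

Once $[N]$ is known, so is $F$. The tidal tensor then measures

$$
F_iF_j-\mathcal T_{ij}=X_{ij00},\qquad X_{\lambda\rho\mu\nu}:=\mathring\nabla_\rho N_{\lambda\mu\nu}+\mathring R_{\lambda(\mu|\rho|\nu)}.\tag{21}
$$

At one event, $X$ is an arbitrary tensor symmetric in its last two indices, with 160 components. For a velocity along $x$, the data are equivalent to

$$
t(x)=X^{\lambda\rho}{}_{\mu\nu}x^\mu x^\nu\;\mathbf e_\lambda\otimes\mathbf e_\rho,\tag{22}
$$

with both tensor factors taken modulo $x$. Here $\mathbf e_0,\dots,\mathbf e_3$ is any basis. This formulation does not involve the metric, and we may temporarily allow complex $x$. In this subsection we write its coordinates as $x_0,\dots,x_3$.

*Number of measurable combinations.* Where no coordinate vanishes, put $\theta_c=x_c\mathbf e_c$ modulo $x$. The only relation among these vectors is

$$
\theta_0+\theta_1+\theta_2+\theta_3=0 .
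$$

This identifies all the quotient spaces with one three-dimensional space $\mathsf E$. The function $t$ becomes a Laurent polynomial, with terms $(x_ax_b/x_cx_d)\,\theta_c\otimes\theta_d$. Its monomials are of three kinds, and their coefficients can be chosen independently:

- The constant has an arbitrary coefficient in $\mathsf E\otimes\mathsf E$, giving 9 parameters.
- Each of the 12 ratios $x_a/x_c$ has a coefficient in $\theta_c\otimes\mathsf E+\mathsf E\otimes\theta_c$, giving 5 parameters each.
- Each of the 42 monomials $x_ax_b/x_cx_d$ without cancellation carries a multiple of the symmetric product $\theta_c\theta_d$. The 18 with $c\ne d$ also carry a multiple of $\theta_c\wedge\theta_d$.

The functions $t$ thus form a space of dimension $9+60+42+18=129$, and the map $X\mapsto t$ has a kernel of dimension 31. The tensors

$$
X^{\lambda\rho}{}_{\mu\nu}x^\mu x^\nu=x^\lambda(Ax)^\rho+(Mx)^\lambda x^\rho,\tag{23}
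$$

with arbitrary matrices $A$ and $M$, lie in this kernel. They vanish only if $A=-M$ is a multiple of the identity. They therefore span 31 dimensions and exhaust the kernel.

The 16 entries of $A$ correspond to the gradient of a projective transformation. The traceless part of $M$ describes 15 derivatives of $[N]$ that no tidal tensor at the event detects.

*Number of velocities.* Each velocity supplies nine numbers, so fourteen cannot determine 129. We show that $t=0$ follows from its vanishing at the fifteen points

$$
(1,\zeta^k,\zeta^{3k},\zeta^{9k})\quad(k=0,\dots,12),\qquad(1,0,0,0),\qquad(-1,1,1,1),\tag{24}
$$

where $\zeta=e^{2\pi i/13}$.

Assign the weights $0,1,3,9$ modulo 13 to $x_0,\dots,x_3$. By discrete Fourier inversion, vanishing at the first thirteen points means that the coefficients of each weight sum to zero.

The cycle $x_1\to x_2\to x_3\to x_1$ preserves the set (24) and multiplies weights by 3. It is therefore enough to treat the weights $0,1,2,4,7$. Table I and its cyclic images list all $12+42$ nonconstant monomials. Only the constant has weight zero, so its coefficient vanishes.

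| Weight | Ratio $x_a/x_c$ | Other monomials |
|---|---|---|
| 1 | $x_1/x_0$ | $\dfrac{x_2^2}{x_3^2},\ \dfrac{x_3^2}{x_1x_2},\ \dfrac{x_0x_2}{x_1^2},\ \left[\dfrac{x_0^2}{x_2x_3}\right]$ |
| 2 | $x_2/x_1$ | $\dfrac{x_1^2}{x_0^2},\ \dfrac{x_3^2}{x_0x_2},\ \dfrac{x_0x_1}{x_2x_3}$ |
| 4 | $x_0/x_3$ | $\dfrac{x_2^2}{x_1^2},\ \dfrac{x_3^2}{x_0x_1},\ \dfrac{x_1x_2}{x_0^2},\ \dfrac{x_1x_3}{x_2^2}$ |
| 7 | $x_2/x_3$ | $\dfrac{x_0x_3}{x_1^2},\ \dfrac{x_1x_3}{x_0x_2},\ \left[\dfrac{x_0^2}{x_2^2}\right]$ |

*Table I. Laurent monomials sorted by weight. The denominator of each monomial fixes the vectors $\theta$ in its coefficient.*

Vanishing at $(1,0,0,0)$ means $X^{cd}{}_{00}=0$ for $c,d\ne0$, which removes the bracketed monomials. In each row, we now reduce the sum of coefficients modulo the $\theta_c$ belonging to the ratio $x_a/x_c$. This eliminates the coefficient of the ratio, which the unreduced sum then fixes in terms of the others. The symmetric and antisymmetric parts can be treated separately.

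For the symmetric part, three of the rows give linearly independent sets:

- weight 1: $\theta_3^2,\ \theta_1\theta_2,\ \theta_1^2$ modulo $\theta_0$;
- weight 2: $\theta_0^2,\ \theta_0\theta_2,\ \theta_2\theta_3$ modulo $\theta_1$;
- weight 7: $\theta_1^2,\ \theta_0\theta_2$ modulo $\theta_3$.

Their coefficients vanish. Weight 4 admits exactly one relation,

$$
\theta_1^2+2\theta_0\theta_1+\theta_0^2-\theta_2^2\equiv0\pmod{\theta_3}.
$$

For the antisymmetric part, weights 1, 4 and 7 each leave a single nonzero bivector, whose coefficient must vanish. Weight 2 admits exactly one relation, which before reduction reads

$$
\theta_0\wedge\theta_2+\theta_3\wedge\theta_2+\theta_1\wedge\theta_2=0 .
$$

Including cyclic images, six functions remain. The coefficients of each sum to zero, so its value at $(-1,1,1,1)$ is twice the sum of the coefficients of the monomials even in $x_0$. The six values are

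$$
2(\theta_0^2+\theta_1^2-\theta_2^2),\qquad 2\,\theta_1\wedge\theta_2,\tag{25}
$$

and their cyclic images.

The three bivectors are independent. In a vanishing combination of the three symmetric tensors, the mixed terms of $\theta_0^2=(\theta_1+\theta_2+\theta_3)^2$ force the coefficients to sum to zero. The square terms then force them to be equal, so they vanish. Hence $t=0$.

It remains to pass to physical velocities. Vanishing at $x$ is the polynomial condition $x^{[\kappa}t^{\lambda][\rho}x^{\sigma]}=0$, where $t^{\lambda\rho}=X^{\lambda\rho}{}_{\mu\nu}x^\mu x^\nu$. For fifteen points this is a linear system for $X$, and it has rank 129 at the configuration (24). Some minor of order 129 is therefore a nonzero real polynomial, homogeneous in each point. It vanishes only on a set of real timelike configurations of measure zero.

**Theorem 3.** *Given $[N]$ and the Riemannian curvature at an event, the tidal tensors determine exactly 129 of the 144 components of $\mathring\nabla Z$, $\mathring\nabla Y$ and $\mathring\nabla Q^{(r)}$. Almost every choice of fifteen velocities determines all 129, and no choice of fourteen does. The velocities may be taken from an arbitrarily small open set.*

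### C. Separation from the Riemannian Curvature

Equation (21) still mixes curvature with post-Riemannian gradients. To separate them, let each instrument also record $\dot{\mathcal C}$. Take $N$ equal to the right-hand side of Eq. (13). Differentiating Eq. (9) along the reference worldline gives

$$
\dot{\mathcal C}_{ij}=-2\mathring\nabla_0N_{i0j}-\delta_{ij}\mathring\nabla_0N_{000}+(\text{terms quadratic in }N).\tag{26}
$$

The last terms come from $DU=F$ and $De_i=F_iU$, and contain no derivatives.

Choose fifteen velocities satisfying Theorems 2 and 3. Suppose two geometries give the same $\mathcal C$, $\mathcal T$ and $\dot{\mathcal C}$, and let $\Delta$ denote their difference at the event. Theorem 2 gives $\Delta N=0$. Theorem 3 and Eq. (23) give

$$
\Delta\mathring\nabla_\rho N_{\lambda\mu\nu}=-\Delta\mathring R_{\lambda(\mu|\rho|\nu)}+M_{\lambda(\mu}g_{\nu)\rho}+g_{\lambda(\mu}A_{|\rho|\nu)}.\tag{27}
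$$

On insertion into Eq. (26), $A$ drops out, and $\Delta\dot{\mathcal C}=0$ becomes

$$
-\Delta\mathring R_{i0j0}+M_{ij}+\delta_{ij}M_{00}=0.\tag{28}
$$

The left-hand side equals $X'_{ij00}$ for

$$
X'_{\lambda\rho\mu\nu}=-\Delta\mathring R_{\lambda(\mu|\rho|\nu)}-M_{\lambda\rho}g_{\mu\nu}+g_{\lambda\rho}M_{(\mu\nu)} .
$$

By the interpolation result just proved, Eq. (28) holds for every velocity.

Contracting with a unit vector $w\perp U$ gives

$$
\Delta\mathring R(w,U,w,U)=M(w,w)+M(U,U).
$$

The left-hand side is invariant under a boost of rapidity $\chi$ in the plane of $U$ and $w$. The right-hand side becomes

$$
\cosh2\chi\,[M(w,w)+M(U,U)]+\sinh2\chi\,[M(U,w)+M(w,U)],
$$

so both brackets vanish. Thus $\Delta\mathring R_{i0j0}=0$ for all $U$, and polarization gives $\Delta\mathring R=0$.

We are left with $M_{ij}=-M_{00}\delta_{ij}$ and $M_{(0i)}=0$ in every frame. The antisymmetric part of $M$ vanishes on every spacelike hyperplane and is therefore zero. The symmetric part is proportional to $g$. Equation (27) is then purely projective, so the derivatives of $Z$, $Y$ and $Q^{(r)}$ agree in the two geometries.

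**Theorem 4.** *For almost every choice of fifteen velocities through an event, the matrices $\mathcal C$, $\mathcal T$ and $\dot{\mathcal C}$ determine the 36 components of $Z$, $Y$ and $Q^{(r)}$, their 144 first derivatives, and the 20 components of $\mathring R$. The reconstruction consists of two successive linear systems, whatever the strength of the fields.*

### D. Simultaneous Amplitude Bounds

A symmetric arrangement of seven instruments gives a closed-form inversion. In this subsection, components of $N$ refer to a fixed orthonormal laboratory frame. We use Eq. (4) to set $N_{00\mu}=0$, so that the 36 components are $N_{i0j}$, $N_{i00}$, $N_{ijk}$ and $N_{0jk}$.

One instrument is at rest and measures $\mathcal C^{0}_{ij}=-2N_{i0j}$. The others move with speed $\beta$ along $\pm e_m$, $m=1,2,3$. With $\gamma=(1-\beta^2)^{-1/2}$ and $z=\gamma\beta$, their four-velocities are $\gamma e_0\pm ze_m$. Their $m$th axes are $\gamma e_m\pm ze_0$, and their other axes are unchanged. Define

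$$
O^m=\frac{\mathcal C^{+m}-\mathcal C^{-m}}{2z},\qquad E^m=\frac{\mathcal C^{+m}+\mathcal C^{-m}}2,
$$

$$
p_m=\gamma^2N_{m00}+z^2N_{mmm},\qquad q_m=N_{m00}+N_{mmm}.
$$

For the moving instruments, $\sigma=\pm zp_m+\gamma z^2(N_{0mm}+2N_{m0m})$. For $i,j\ne m$, and with no summation, Eq. (9) gives

$$
\begin{aligned}
O^m_{ij}&=-2N_{imj}-\delta_{ij}p_m, &
O^m_{mj}&=-2\gamma N_{mmj},\\
O^m_{im}&=-2\gamma(N_{i00}+N_{imm}), &
O^m_{mm}&=-2\gamma^2q_m-p_m,\\
E^m_{mj}&=\gamma^2\mathcal C^0_{mj}-2z^2N_{0mj}, &
E^m_{jj}&=\gamma\,\mathcal C^0_{jj}-\gamma z^2(N_{0mm}-\mathcal C^0_{mm}).
\end{aligned}\tag{29}
$$

The first line directly yields $N_{mmj}$ and the $N_{imj}$ with three distinct indices. The other components follow in order:

$$
\begin{aligned}
p_m&=O^j_{jm}/\gamma-O^m_{jj}, &
q_m&=-(O^m_{mm}+p_m)/(2\gamma^2),\\
N_{m00}&=p_m-z^2q_m, &
N_{mmm}&=\gamma^2q_m-p_m,\\
N_{imm}&=-O^m_{im}/(2\gamma)-N_{i00}, &
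N_{0mj}&=(\gamma^2\mathcal C^0_{mj}-E^m_{mj})/(2z^2),\\
N_{0mm}&=\mathcal C^0_{mm}+(\gamma\,\mathcal C^0_{jj}-E^m_{jj})/(\gamma z^2).
\end{aligned}\tag{30}
$$

Suppose a null experiment limits every entry of the seven matrices to $\varepsilon$ in absolute value. Then the entries of $O^m$ are at most $\varepsilon/z$, and those of $E^m$ at most $\varepsilon$. Equation (30) gives, successively,

$$
|p_m|\le\frac{2\varepsilon}z,\qquad \gamma^2|q_m|\le\frac{3\varepsilon}{2z},\qquad |N_{m00}|,|N_{mmm}|\le\frac{7\varepsilon}{2z},\qquad |N_{imm}|\le\frac{4\varepsilon}z,
$$

and $|N_{0jk}|\le(1+2/z^2)\varepsilon$. Since $z\ge\beta$ and $1+2/z^2\le2/\beta^2$, we arrive at

$$
|N_{i0j}|\le\frac\varepsilon2,\qquad
|N_{i00}|,\ |N_{ijk}|\le\frac{4\varepsilon}\beta,\qquad
|N_{0jk}|\le\frac{2\varepsilon}{\beta^2}.\tag{31}
$$

These bounds hold simultaneously, for every $0<\beta<1$ and for arbitrary curvature. They also apply to constant fields. Through Eq. (13), they bound $Z$, $Y$ and $Q^{(r)}$ separately. In SI units, $\varepsilon$ is a rate and the right-hand sides are divided by $c$.

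No arrangement of instruments with speeds at most $\beta$ improves the powers of $\beta$ as $\beta\to0$. Indeed, Eq. (9) shows that a field with only $N_{i00}$ or $N_{ijk}$ components produces $\mathcal C=O(\beta)$, and one with only $N_{0jk}$ components produces $\mathcal C=O(\beta^2)$.

## VI. Conclusion and Discussion

We have obtained the exact tidal law for autoparallel probes and determined what it can reveal at an event. Trajectories depend on torsion and nonmetricity only through $Z$, $Y$ and $Q^{(r)}$, and relative motion alone recovers all three. For $N=0$, the velocity response vanishes and Eq. (8) is the geodesic deviation equation of GR.

The law of Ref. [9] is the limit (11) of our result. Its single-field assumption is not needed to separate the three observable sectors, because varying the velocity of one species of probe suffices. Within $Z$ or $Y$, no measurement of these trajectories can separate torsion from nonmetricity. Equation (31) replaces characteristic-scale estimates with direct inequalities for the amplitudes.

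Theorem 4 answers the question of Ref. [6] for autoparallel probes: derivatives of torsion do not prevent an algebraic compass. In Riemann–Cartan spacetime, it recovers the 20 nonaxial torsion components and their derivatives together with $\mathring R$.

That free-fall paths determine a projective class is classical [10,15]. Matveev gave a reconstruction from the coordinate accelerations of twelve generic paths through a point [16]. Theorem 2 instead uses only relative accelerations, and it characterizes every admissible set of velocities. Theorem 3 is the metric-affine counterpart of the five-velocity result for the Riemann tensor [5]. Its antisymmetric part is closely related to Ballico's theorem on ideals of general points in projective three-space [17], which our proof does not use.

The main limitation is the probe hypothesis. Minimally coupled structureless matter follows metric geodesics, and bodies with hypermomentum generally obey other equations [18,19]. Variational formulations of autoparallel motion have been studied [20,21], but we know of no instrument that realizes it, and so we quote no numerical limits. Like any Jacobi equation, Eq. (8) is of first order in the separation and in the relative velocity within each instrument. The numbers five and fifteen are minimal for the data of Theorems 2 and 3; we do not claim that fifteen is minimal for the larger data set of Theorem 4.

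The derivation in Sect. III applies to any force $F(x,U)$, with $\mathcal H$ and $\mathcal C$ replaced by its projected derivatives with respect to position and velocity. Extending the inverse problem to probes with evolving spin or shear charge remains open.

## References

1. F. W. Hehl, J. D. McCrea, E. W. Mielke and Y. Ne'eman, Phys. Rep. **258**, 1 (1995).
2. P. Szekeres, J. Math. Phys. **6**, 1387 (1965).
3. I. Ciufolini and M. Demianski, Phys. Rev. D **34**, 1018 (1986).
4. D. Puetzfeld and Y. N. Obukhov, Phys. Rev. D **93**, 044073 (2016).
5. M. Han, *One Motion–Staticity Sphere: Proper Time as a Conditional Mass Response*, arXiv:2612.15474.
6. D. Puetzfeld and Y. N. Obukhov, *Deviation equation in Riemann-Cartan spacetime*, arXiv:1804.11106.
7. D. Iosifidis, *Metric-Affine Gravity and Cosmology/Aspects of Torsion and non-Metricity in Gravity Theories*, arXiv:1902.09643.
8. A. Agashe, *Kinematics in Metric-Affine Geometry*, arXiv:2303.08960.
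9. A. van de Venn, M. Netz-Marzola, D. Vasak and J. Struckmeier, *Tidal Forces in the Presence of Torsion and Nonmetricity*, arXiv:2606.27433.
10. H. Weyl, Nachr. Ges. Wiss. Göttingen, Math.-Phys. Kl., 99 (1921).
11. D. D. Kosambi, Math. Z. **37**, 608 (1933).
12. A. Balakin, J. W. van Holten and R. Kerner, *Motions and world-line deviations in Einstein-Maxwell theory*, arXiv:gr-qc/0009016.
13. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).
14. J. D. McCrea, Class. Quantum Grav. **9**, 553 (1992).
15. J. Ehlers, F. A. E. Pirani and A. Schild, in *General Relativity: Papers in Honour of J. L. Synge* (Clarendon Press, 1972).
16. V. S. Matveev, *Geodesically equivalent metrics in general relativity*, arXiv:1101.2069.
17. E. Ballico, J. Algebra **106**, 46 (1987).
18. D. Puetzfeld and Y. N. Obukhov, Phys. Rev. D **90**, 084034 (2014).
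19. D. Iosifidis and F. W. Hehl, *Motion of Test Particles in Spacetimes with Torsion and Nonmetricity*, arXiv:2310.15595.
20. L. Heisenberg, *Autoparallels and the Inverse Problem of the Calculus of Variations*, arXiv:2603.11581.
21. L. Csillag, N. Voicu, S. Elgendi and C. Pfeifer, *On the Finsler variational nature of autoparallels in metric-affine geometry*, arXiv:2603.18416.
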